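\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bN}{\overline N}
\newcommand{\bt}{\bar\theta}

\begin{document}
\parskip 1mm

\title[Static almost K\"ahler metrics]{On static almost K\"ahler metrics in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost K\"ahler metric is static for the symplectic curvature flow of Streets and Tian if its Ricci tensor is $J$-invariant and its Chern--Ricci form is a constant multiple $\lambda\omega$ of the symplectic form. Compact static metrics are K\"ahler--Einstein in real dimension four, while non-K\"ahler examples exist with $\lambda=0$ in dimension six and with $\lambda>0$ in dimension twelve. We prove that a compact static metric in dimension six with $\lambda>0$ is K\"ahler--Einstein. For $\lambda=0$, we show that it is either K\"ahler or, up to a double cover, symplectic half-flat. The same alternative holds whenever the Ricci tensor is $J$-invariant and the Chern--Ricci form is a non-negative $(1,1)$-form. In every dimension, we also prove that a complete static metric with non-negative Ricci curvature is K\"ahler--Einstein.
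\end{abstract}

\maketitle

\section{Introduction}

An almost K\"ahler structure $(g,J,\omega)$ on a manifold $M$ of real dimension $2n$ consists of a symplectic form $\omega$, a compatible almost complex structure $J$, and the Riemannian metric $g=\omega(\cdot,J\cdot)$. Besides the Ricci tensor $\Ric$ of $g$, it has a Chern--Ricci form $\gamma$, which is closed and represents $2\pi c_1(M,\omega)$. The two carry the same information when $J$ is integrable, but not in general. We refer to \cite{AD} for background.

Streets and Tian \cite{ST} extended the K\"ahler--Ricci flow to almost K\"ahler structures. In their symplectic curvature flow, $\omega$ moves in the direction of $-\gamma$, and $J$ is driven by the $J$-anti-invariant parts of $\gamma$ and $\Ric$. The role of K\"ahler--Einstein metrics is played by the \emph{static} structures, for which the flow fixes $J$ and rescales $\omega$. They are the solutions of
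\begin{equation}\label{static}
\gamma=\lambda\,\omega,\qquad \Ric(J\cdot,J\cdot)=\Ric,
\end{equation}
where $\lambda$ is a real constant. A basic question about the flow is whether such a structure has to be K\"ahler--Einstein.

In dimension four the answer is known. Compact static structures are K\"ahler--Einstein \cite[Corollary 9.5]{ST}, and so are complete ones with $\lambda\geq0$, by Kelleher \cite{Kel}. Ball \cite{Ball} showed that, even locally, a non-K\"ahler solution must have $\lambda=0$. In higher dimensions the answer can be negative. Pook \cite{Pook} proved that the symplectic twistor spaces of hyperbolic $2k$-manifolds, studied in \cite{Rez,FP}, are static; see also \cite{DV} for homogeneous solutions of the first equation in \eqref{static}. These twistor spaces have dimension $k(k+1)$, and $\lambda$ has the sign of $k-2$. They give compact non-K\"ahler solutions with $\lambda=0$ in dimension six, and with $\lambda>0$ from dimension twelve on. The first case left undecided for $\lambda>0$ is therefore dimension six. We settle it.

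\begin{thm*}[Theorem~\ref{positive}]
Let $(M,g,J,\omega)$ be a static almost K\"ahler manifold of real dimension $6$ with $\lambda>0$. Suppose that $M$ is compact or, more generally, that $g$ is complete and the Nijenhuis tensor is bounded. Then $J$ is integrable and $g$ is K\"ahler--Einstein.
\end{thm*}

A compact static manifold with $\lambda>0$ is symplectic Fano, that is, $c_1$ is a positive multiple of $[\omega]$. Whether such a manifold of dimension six must be K\"ahler is a question going back to Fine and Panov \cite{FP}. The theorem answers it positively for those that carry a static structure. It also gives symplectic Fano manifolds with no compatible static structure, integrable or not (see Corollary~\ref{fano}).

The non-K\"ahler twistor spaces of dimension six belong to a special class. They are symplectic half-flat: there is a $(3,0)$-form of constant non-zero norm whose real part is closed. Symplectic half-flat structures with $J$-invariant Ricci tensor have been studied in \cite{PR,Raf}, and all of them are static with $\lambda=0$. We prove the converse in the compact case, up to a double cover and under a hypothesis weaker than \eqref{static}.

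\begin{thm*}[Theorem~\ref{main}]
Let $(M,g,J,\omega)$ be a compact almost K\"ahler manifold of real dimension $6$. Suppose that the Ricci tensor is $J$-invariant and that the Chern--Ricci form $\gamma$ is a non-negative $(1,1)$-form. If $J$ is not integrable, then $\gamma=0$, the scalar curvature is a negative constant, and the structure is symplectic half-flat on $M$ or on a double cover of $M$.
\end{thm*}

This statement is in the line of Sekigawa's theorem \cite{Sek} that compact almost K\"ahler Einstein manifolds of non-negative scalar curvature are K\"ahler, and of its extension by Dr\u{a}ghici \cite{Dr} to $J$-invariant Ricci tensors with $c\,g\leq\Ric\leq 2c\,g$, $c\geq0$. Those results assume positivity of the Riemannian Ricci tensor. Positivity of $\gamma$ is a different condition, as the twistor spaces above have negative scalar curvature.

Our starting point is Sekigawa's formula, in a pointwise form (compare \cite{ADM}, and \cite{Kel} for its use on static four-manifolds). Written in terms of $\gamma$, it contains a quartic term in the Nijenhuis tensor which has no sign when $n\geq4$. The new point is that for $n=3$ the Cayley--Hamilton theorem turns this term into the defect in a Cauchy--Schwarz inequality, and the case of equality produces the half-flat structure. The term containing $\gamma$ is handled by Schur's inequality, with the help of a linear relation coming from $d\gamma=0$.

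In arbitrary dimension, the same formula shows that a non-K\"ahler static metric needs a definite amount of negative Ricci curvature. No upper bound or pinching is assumed.

\begin{thm*}[Theorem~\ref{alldim}]
Let $(M,g,J,\omega)$ be a complete static almost K\"ahler manifold of any dimension, with $\Ric\geq-\frac{\lambda}{3}\,g$. Then $J$ is integrable and $g$ is K\"ahler--Einstein.
\end{thm*}

We do not settle the case $\lambda<0$ in dimension six, nor the case $\lambda>0$ in dimensions eight and ten.

The paper is organized as follows. In Section~\ref{sec2}, we derive the Bochner formula for the Nijenhuis tensor and study its terms in dimension six. The three theorems are proved in Section~\ref{sec3}. In Section~\ref{sec4}, we test the formula on twistor spaces and show by examples that the main hypotheses are needed.

\section{Almost K\"ahler metrics with $J$-invariant Ricci curvatures}\label{sec2}

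We first set up the notation. Manifolds are connected and repeated indices are summed. Let $(M,g,J,\omega)$ be almost K\"ahler of real dimension $2n$. We use local frames $\{e_i\}$ of $T^{1,0}M$ with $g(e_i,\bar e_j)=\delta_{ij}$ and dual coframes $\{\theta^i\}$, so that $\omega=\sqrt{-1}\,\theta^i\wedge\bt^i$. The Levi-Civita connection is denoted by $D$, its curvature by $R^D_{U,V}=[D_U,D_V]-D_{[U,V]}$, and $\Delta=\tr_g Dd$. The Chern connection $\nabla$ is the Hermitian connection whose torsion has no $(1,1)$-part. We abbreviate $\nabla_{e_a}$ and $\nabla_{\bar e_a}$ to $\nabla_a$ and $\nabla_{\bar a}$, and $\nabla_{\bar b}\nabla_a$ denotes a component of the second covariant derivative.

Write $\nabla e_j=\theta^i_j\,e_i$. Since $d\omega=0$, the torsion has type $(0,2)$ (see for instance \cite{TWY}):
\begin{equation}\label{structure}
d\theta^i=-\theta^i_j\wedge\theta^j+\Theta^i,\qquad \Theta^i=\tfrac12\bN_{ijk}\,\bt^j\wedge\bt^k,
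\end{equation}
and
\begin{equation}\label{cyclic}
N_{ijk}=-N_{ikj},\qquad N_{ijk}+N_{jki}+N_{kij}=0.
\end{equation}
Here $N_{ijk}=-g([e_j,e_k],e_i)$ is the Nijenhuis tensor, up to a constant factor, and we put $|N|^2=N_{ijk}\bN_{ijk}$. The Levi-Civita connection is
\begin{equation}\label{LC}
De_j=\theta^i_j\,e_i+N_{kji}\,\theta^k\,\bar e_i .
\end{equation}
Indeed, by \eqref{structure} and \eqref{cyclic} the right-hand side defines a torsion-free metric connection. In particular, $\Delta f=2\nabla_{\bar a}\nabla_af$ for a real function $f$.

Let $\Omega^i_j=d\theta^i_j+\theta^i_k\wedge\theta^k_j$ be the curvature of $\nabla$, with $(1,1)$-part $R_{j\bar ik\bar l}\,\theta^k\wedge\bt^l$. The Chern--Ricci form is $\gamma=\sqrt{-1}\,\Omega^i_i$. Its $(1,1)$-part is $\sqrt{-1}\,\gamma_{k\bar l}\,\theta^k\wedge\bt^l$ with $\gamma_{k\bar l}=R_{i\bar ik\bar l}$, and we write $\Gamma$ for the Hermitian matrix $(\gamma_{k\bar l})$.

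Three more Hermitian matrices are built from $N$:
$$X_{k\bar l}=N_{kij}\bN_{lij},\qquad Y_{k\bar l}=N_{ijk}\bN_{ijl},\qquad Z_{k\bar l}=N_{ijk}\bN_{jil}.$$
By \eqref{cyclic}, we have $N_{ijk}=S_{ijk}-\frac12N_{kij}$ with $S_{ijk}$ symmetric in $i,j$. Setting $Q_{k\bar l}=S_{ijk}\overline S_{ijl}$, we get
\begin{equation}\label{XYZ}
Y=Q+\tfrac14X,\qquad Z=Q-\tfrac14X=Y-\tfrac12X,\qquad X\geq0,\qquad Q\geq0 .
\end{equation}
Their traces are $\tr X=\tr Y=|N|^2$, $\tr Q=\frac34|N|^2$ and $\tr Z=\frac12|N|^2$. Finally, we put
$$A_{ij}=\nabla_{\bar k}N_{ijk},\qquad W_{ijkl}=\nabla_iN_{jkl}-\nabla_jN_{ikl}.$$

\subsection{Curvature identities}

The following identities are known (see \cite{AD,TWY}). Our argument depends on the exact constants, so we derive them in the present conventions.

\begin{lem}\label{curvature}
On any almost K\"ahler manifold,
\begin{gather}
R_{a\bar ib\bar l}-R_{b\bar ia\bar l}=\bN_{ipl}N_{pab},\qquad R_{i\bar al\bar b}-R_{i\bar bl\bar a}=N_{ipl}\bN_{pab},\label{bianchi}\\
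W_{ijkl}=W_{klij},\label{pair}\\
\Ric(e_j,e_k)=A_{jk}+A_{kj},\qquad \gamma(e_j,e_k)=\sqrt{-1}\,(A_{jk}-A_{kj}),\label{anti}\\
\Ric(e_j,\bar e_l)=\gamma_{j\bar l}-2Z_{j\bar l}.\label{ricci}
\end{gather}
In particular, $A=0$ if and only if both $\Ric$ and $\gamma$ are $J$-invariant.
\end{lem}

\begin{proof}
The first Bianchi identity for $\nabla$ reads
$$\Omega^i_j\wedge\theta^j=\tfrac12\nabla\bN_{ijk}\wedge\bt^j\wedge\bt^k+\bN_{ipl}\,\overline{\Theta^p}\wedge\bt^l .$$
Its $(2,1)$-part is the first equation of \eqref{bianchi}, and the second is its conjugate. Its $(1,2)$-part determines $(\Omega^i_j)^{0,2}$. Since $\Omega$ is skew-Hermitian, we obtain
$$(\Omega^i_j)^{2,0}=-\tfrac12\nabla_{\bar i}N_{jkl}\,\theta^k\wedge\theta^l.$$
By \eqref{cyclic} we have $\nabla_{\bar i}N_{ijk}=A_{kj}-A_{jk}$, so the trace of this equation is the second formula of \eqref{anti}.

Differentiating \eqref{LC} gives $R^De_j=\Phi^i_j\,e_i+\Phi^{\bar i}_j\,\bar e_i$, where
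$$\Phi^i_j=\Omega^i_j+N_{kjp}\bN_{lip}\,\theta^k\wedge\bt^l,\qquad \Phi^{\bar i}_j=\nabla N_{kji}\wedge\theta^k+N_{pji}\,\Theta^p .$$
Hence $W_{ijkl}=g(R^D_{e_i,e_j}e_k,e_l)$, which proves \eqref{pair}. Next, $\Ric(U,e_j)=\Phi^i_j(e_i,U)+\Phi^{\bar i}_j(\bar e_i,U)$. For $U=e_k$ the two terms are $A_{jk}$ and $A_{kj}$. For $U=\bar e_l$ we find
$$\Ric(e_j,\bar e_l)=R_{j\bar ii\bar l}+N_{ijp}\bN_{lip}+N_{pji}\bN_{pil}.$$
The first term equals $\gamma_{j\bar l}-Z_{j\bar l}$ by \eqref{bianchi}. The second equals $\frac12X_{j\bar l}$ by \eqref{cyclic}, and the third equals $-Y_{j\bar l}$. Now \eqref{ricci} follows from \eqref{XYZ}.
\end{proof}

\subsection{A Bochner formula for the Nijenhuis tensor}

The next proposition is Sekigawa's formula \cite{Sek}, in the pointwise form of Apostolov, Dr\u{a}ghici and Moroianu \cite{ADM}, specialized to the case $A=0$ and expressed through $\gamma$. We give a direct proof.

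\begin{prop}\label{bochner}
Let $(M,g,J,\omega)$ be an almost K\"ahler manifold such that $\Ric$ and $\gamma$ are $J$-invariant. Then
\begin{equation}\label{bochner-formula}
\Delta|N|^2=|W|^2+4\tr(\Gamma Z)+4\tr(XY-Z^2),
\end{equation}
where $|W|^2=W_{ijkl}\overline W_{ijkl}$.
\end{prop}

\begin{proof}
By Lemma~\ref{curvature}, $A=0$. We begin with the gradient of $|N|^2$. The $(2,1)$-part of $d\gamma=0$ is $\nabla_k\gamma_{a\bar l}=\nabla_a\gamma_{k\bar l}$. By \eqref{LC}, a $J$-invariant symmetric tensor $h$ has Riemannian divergence $(\operatorname{div}h)(e_a)=\nabla_kh_{a\bar k}$. The contracted Bianchi identity for $D$ therefore says that $\nabla_k\Ric_{a\bar k}=\nabla_a\Ric_{k\bar k}$. Subtracting these two relations and using \eqref{ricci}, we get
$$2\nabla_kZ_{a\bar k}=2\nabla_a\tr Z=\nabla_a|N|^2 .$$
Now $Z_{a\bar k}=N_{laj}\bN_{jkl}$ and $\nabla_k\bN_{jkl}=-\overline{A_{jl}}=0$. Hence, by \eqref{pair},
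$$\nabla_a|N|^2=2(\nabla_kN_{laj})\bN_{jkl}=W_{klaj}\bN_{jkl}=W_{ajkl}\bN_{jkl}.$$
We apply $\nabla_{\bar a}$. When the derivative falls on $\bN$, it produces $W_{ajkl}\overline{\nabla_aN_{jkl}}=\frac12|W|^2$. Thus
\begin{equation}\label{step}
\tfrac12\Delta|N|^2=\tfrac12|W|^2+2(\nabla_{\bar a}\nabla_kN_{laj})\bN_{jkl}.
\end{equation}
The torsion has no $(1,1)$-part and $\nabla_{\bar a}N_{laj}=-A_{lj}=0$, so the Ricci identity gives
$$\nabla_{\bar a}\nabla_kN_{laj}=R_{l\bar ik\bar a}N_{iaj}+R_{a\bar ik\bar a}N_{lij}+R_{j\bar ik\bar a}N_{lai}.$$
After multiplication by $2\bN_{jkl}$, the first curvature factor is skew-symmetrized in $l,k$ and the third in $i,a$. Both are then given by \eqref{bianchi}:
\begin{align*}
2R_{l\bar ik\bar a}N_{iaj}\bN_{jkl}&=\bN_{ipa}N_{plk}N_{iaj}\bN_{jkl}=Y_{j\bar p}X_{p\bar j},\\
2R_{j\bar ik\bar a}N_{lai}\bN_{jkl}&=N_{jpk}\bN_{pia}N_{lai}\bN_{jkl}=Y_{p\bar l}X_{l\bar p}.
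\end{align*}
For the middle term, \eqref{bianchi} gives $R_{a\bar ik\bar a}=\gamma_{k\bar i}+N_{apk}\bN_{pia}=\gamma_{k\bar i}-Z_{k\bar i}$, while $N_{lij}\bN_{jkl}=Z_{i\bar k}$. The last term of \eqref{step} is therefore $2\tr(XY)+2\tr(\Gamma Z)-2\tr(Z^2)$.
\end{proof}

\subsection{The curvature terms in dimension six}

In this subsection $n=3$. As in Bryant \cite{Br}, we encode the Nijenhuis tensor in a complex $3\times3$ matrix $B$, by writing
$$N_{ijk}=\varepsilon_{jkl}B_{il},$$
where $\varepsilon$ is the permutation symbol. The cyclic identity in \eqref{cyclic} becomes $\tr B=0$. With $|B|^2=\tr(BB^*)$, we have $|N|^2=2|B|^2$. The identity $\varepsilon_{jkl}\varepsilon_{jqm}=\delta_{kq}\delta_{lm}-\delta_{km}\delta_{lq}$ gives
\begin{equation}\label{XYZ3}
X=2BB^*,\qquad Y=|B|^2I-B^*B,\qquad Z=|B|^2I-BB^*-B^*B .
\end{equation}
Put $\Psi=\theta^1\wedge\theta^2\wedge\theta^3$. Under a unitary change of frame $e_i'=U_{ij}e_j$, we have $B'=(\det U)\,UBU^*$ and $\Psi'=(\det U)^{-1}\Psi$. Consequently
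\begin{equation}\label{kappa}
\kappa=\tr(B^2)\,\Psi\otimes\Psi
\end{equation}
is a globally defined section of the square of the canonical bundle. Moreover, for any $(1,1)$-form $h=\sqrt{-1}\,h_{k\bar l}\,\theta^k\wedge\bt^l$, equation \eqref{structure} gives
\begin{equation}\label{threezero}
(dh)^{3,0}=-\sqrt{-1}\,h_{k\bar l}\,\theta^k\wedge\overline{\Theta^l}=-\sqrt{-1}\,h_{k\bar l}B_{lk}\,\Psi .
\end{equation}

We first determine the sign of the quartic term in \eqref{bochner-formula}.

\begin{lem}\label{quartic}
On an almost K\"ahler manifold of real dimension $6$,
$$\tr(XY-Z^2)=|B|^4-|\tr(B^2)|^2\geq0 .$$
\end{lem}

\begin{proof}
Let $t=\tr(BB^*BB^*)$ and $r=\tr(B^2B^{*2})$. From \eqref{XYZ3},
$$\tr(XY)=2|B|^4-2r,\qquad \tr(Z^2)=-|B|^4+2t+2r,$$
so that $\tr(XY-Z^2)=3|B|^4-2t-4r$.

A trace-free $3\times3$ matrix $C$ satisfies $C^3=\frac12\tr(C^2)\,C+(\det C)I$ by the Cayley--Hamilton theorem. Hence $\tr(C^4)=\frac12\big(\tr(C^2)\big)^2$. Take $C=B+sB^*$ and compare the coefficients of $s^2$:
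$$4r+2t=2|B|^4+|\tr(B^2)|^2 .$$
This proves the identity. Since $\tr(B^2)$ is the Hermitian product of $B$ and $B^*$, the Cauchy--Schwarz inequality gives $|\tr(B^2)|\leq|B|^2$.
\end{proof}

The matrix $Z$ can have a negative eigenvalue, so $\Gamma\geq0$ does not by itself give a sign to $\tr(\Gamma Z)$. The missing information is that $\gamma$ is closed.

\begin{lem}\label{schur}
On an almost K\"ahler manifold of real dimension $6$, suppose that $\gamma$ is a non-negative $(1,1)$-form. Then $\tr(\Gamma Z)\geq0$.
\end{lem}

\begin{proof}
At a given point, choose the frame so that $\Gamma=\diag(\gamma_1,\gamma_2,\gamma_3)$ with $\gamma_1\geq\gamma_2\geq\gamma_3\geq0$. If these three numbers are equal, then $\tr(\Gamma Z)=\gamma_1|B|^2\geq0$. Assume that they are not all equal. In the rest of the proof, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and the summation convention is suspended.

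Let $b_i=B_{ii}$. We know that $b_1+b_2+b_3=0$, and \eqref{threezero} applied to the closed form $\gamma$ gives $\gamma_1b_1+\gamma_2b_2+\gamma_3b_3=0$. Thus $b_i=c\,(\gamma_j-\gamma_k)$ for some $c\in\mathbb C$. By \eqref{XYZ3},
\begin{align*}
Z_{i\bar i}&=|B_{jk}|^2+|B_{kj}|^2+|b_j|^2+|b_k|^2-|b_j+b_k|^2\\
&\geq-2\operatorname{Re}(b_j\bar b_k)=2|c|^2(\gamma_i-\gamma_j)(\gamma_i-\gamma_k).
\end{align*}
It remains to apply Schur's inequality:
$$\sum_{i}\gamma_i(\gamma_i-\gamma_j)(\gamma_i-\gamma_k)=(\gamma_1-\gamma_2)\big[\gamma_1(\gamma_1-\gamma_3)-\gamma_2(\gamma_2-\gamma_3)\big]+\gamma_3(\gamma_1-\gamma_3)(\gamma_2-\gamma_3)\geq0 .\qedhere$$
\end{proof}

\section{Static almost K\"ahler metrics}\label{sec3}

For a static structure we have $A=0$ and $\Gamma=\lambda I$. Equations \eqref{ricci} and \eqref{bochner-formula} become
\begin{equation}\label{static-bochner}
\Ric=\lambda I-2Z,\qquad \Delta|N|^2=|W|^2+2\lambda|N|^2+4\tr(XY-Z^2).
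\end{equation}
In particular, a static structure with $N=0$ is K\"ahler--Einstein.

For non-compact manifolds we use the Omori--Yau maximum principle \cite{Om,Yau}. It states that if $g$ is complete with Ricci curvature bounded below, and $f$ is a smooth function bounded above, then there are points $x_m$ with
$$f(x_m)\to\sup f,\qquad |df|(x_m)\to0,\qquad \limsup\Delta f(x_m)\leq0.$$

\subsection{The positive case in dimension six}

\begin{thm}\label{positive}
Let $(M,g,J,\omega)$ be a static almost K\"ahler manifold of real dimension $6$ with $\lambda>0$. Suppose that $M$ is compact or, more generally, that $g$ is complete and the Nijenhuis tensor is bounded. Then $J$ is integrable and $g$ is K\"ahler--Einstein.
\end{thm}

\begin{proof}
By \eqref{static-bochner} and Lemma~\ref{quartic},
$$\Delta|N|^2\geq2\lambda|N|^2 .$$
As $N$ is bounded, so is $\Ric=\lambda I-2Z$. The Omori--Yau principle applied to $|N|^2$ gives $2\lambda\sup|N|^2\leq0$. Hence $N=0$.
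\end{proof}

\begin{cor}\label{fano}
Let $(M,\omega)$ be a compact symplectic manifold of dimension $6$ such that $c_1(M,\omega)$ is a positive multiple of $[\omega]$. Then $\omega$ is part of a static almost K\"ahler structure if and only if it is the K\"ahler form of a K\"ahler--Einstein Fano threefold. In particular, the blow-up of $\mathbb{CP}^3$ at one point, with a K\"ahler form in the anticanonical class, admits no compatible static structure.
\end{cor}

\begin{proof}
A compatible static structure has $\lambda>0$, because $\lambda[\omega]=2\pi c_1$. The first assertion thus follows from Theorem~\ref{positive}.

The class $c_1$ depends only on $\omega$. A static structure on the blow-up would therefore make it a K\"ahler--Einstein Fano threefold with $c_1^3=56$. By the classification of Fano threefolds \cite{IP}, the only one of this degree is the blow-up of $\mathbb{CP}^3$ at a point. Its automorphism group is not reductive, so it has no K\"ahler--Einstein metric, by Matsushima's theorem \cite{Mat}.
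\end{proof}

\subsection{Non-negative Chern--Ricci form and the half-flat condition}

\begin{defn}
An almost K\"ahler structure in dimension $6$ is \emph{symplectic half-flat} if there is a $(3,0)$-form of constant non-zero norm whose real part is closed.
\end{defn}

Such a form is $\nabla$-parallel. To see this, scale it to be $\Psi=\theta^1\wedge\theta^2\wedge\theta^3$ in suitable frames. Then $\nabla\Psi=-\alpha\otimes\Psi$, where $\alpha=\theta^i_i$ is an imaginary $1$-form. The $(3,1)$-part of $d\operatorname{Re}\Psi=0$ gives $\alpha^{0,1}=0$, so $\alpha=0$ and $\gamma=\sqrt{-1}\,d\alpha=0$. Thus a symplectic half-flat structure with $J$-invariant Ricci tensor is static with $\lambda=0$.

\begin{thm}\label{main}
Let $(M,g,J,\omega)$ be a compact almost K\"ahler manifold of real dimension $6$. Suppose that the Ricci tensor is $J$-invariant and that the Chern--Ricci form $\gamma$ is a non-negative $(1,1)$-form. If $J$ is not integrable, then $\gamma=0$, the scalar curvature is a negative constant, and the structure is symplectic half-flat on $M$ or on a double cover of $M$.
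\end{thm}

\begin{proof}
Proposition~\ref{bochner} and Lemma~\ref{quartic} give
$$\Delta|N|^2=|W|^2+4\tr(\Gamma Z)+4\big(|B|^4-|\tr(B^2)|^2\big).$$
By Lemmas~\ref{quartic} and~\ref{schur}, the three terms on the right are non-negative. Since $M$ is compact, $|N|$ is constant and each term vanishes. This constant is not zero, because $J$ is not integrable. We have obtained
$$W=0,\qquad |\tr(B^2)|=|B|^2=\text{const}>0 .$$

The section $\kappa$ of \eqref{kappa} is now nowhere zero. After passing to a double cover if necessary, we can write $\kappa=|B|^2\,\Psi\otimes\Psi$ for a global $(3,0)$-form $\Psi$. From here on we only use frames with $\theta^1\wedge\theta^2\wedge\theta^3=\Psi$. In these frames $\tr(B^2)=|B|^2$, and so
$$|B-B^*|^2=2|B|^2-2\operatorname{Re}\tr(B^2)=0 .$$
Thus $B$ is Hermitian, and $\beta=\sqrt{-1}\,B_{il}\,\theta^i\wedge\bt^l$ is a globally defined real $(1,1)$-form. Below, $\nabla B_{il}$ denotes the covariant derivative of $B$ as the matrix of $\beta$.

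Write $\nabla\Psi=-\alpha\otimes\Psi$ with $\alpha$ imaginary, and set $\alpha_k=\alpha(e_k)$. Since $N_{ijk}=B_{il}\,\Psi(e_j,e_k,e_l)$, we have
$$\nabla N_{ijk}=\varepsilon_{jkl}\big(\nabla B_{il}-\alpha\,B_{il}\big).$$
The equation $W=0$ reads
\begin{equation}\label{first}
\nabla_kB_{li}-\nabla_lB_{ki}=\alpha_kB_{li}-\alpha_lB_{ki},
\end{equation}
and the equation $A=0$ reads
$$\nabla_{\bar k}B_{il}-\nabla_{\bar l}B_{ik}=\alpha(\bar e_k)B_{il}-\alpha(\bar e_l)B_{ik}.$$
We conjugate the last equation. As $B$ is Hermitian and $\alpha$ is imaginary, the result is
\begin{equation}\label{second}
\nabla_kB_{li}-\nabla_lB_{ki}=-(\alpha_kB_{li}-\alpha_lB_{ki}).
\end{equation}
Comparing \eqref{first} and \eqref{second}, we see that both sides of each vanish.

If some $\alpha_k$ were non-zero at a point, all the rows of $B$ would be proportional to the $k$-th row there. But a trace-free Hermitian matrix of rank at most one is zero, and $B\neq0$. Hence $\alpha=0$ and $\gamma=\sqrt{-1}\,d\alpha=0$. By \eqref{ricci}, the scalar curvature is $-4\tr Z=-2|N|^2$, a negative constant.

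Finally, the vanishing of the left-hand side of \eqref{first} says that $(d\beta)^{2,1}=0$. By \eqref{threezero} we have $(d\beta)^{3,0}=-\sqrt{-1}\,|B|^2\Psi$. As $\beta$ is real,
$$d\beta=2|B|^2\operatorname{Im}\Psi .$$
Since $|B|$ is constant, the real part of $-\sqrt{-1}\,\Psi$ is exact. The structure is therefore symplectic half-flat.
\end{proof}

Together with the observation preceding the theorem, this describes the static structures with $\lambda\geq0$.

\begin{cor}
A compact almost K\"ahler manifold of real dimension $6$ is static with $\lambda\geq0$ if and only if one of the following holds:
\begin{enumerate}
\item it is K\"ahler--Einstein with non-negative scalar curvature;
\item it has $J$-invariant Ricci tensor and, up to a double cover, it is symplectic half-flat.
\end{enumerate}
\end{cor}

\subsection{A lower Ricci bound in arbitrary dimension}

\begin{thm}\label{alldim}
Let $(M,g,J,\omega)$ be a complete static almost K\"ahler manifold of real dimension $2n$, with $\Ric\geq-\frac{\lambda}{3}\,g$. Then $J$ is integrable and $g$ is K\"ahler--Einstein.
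\end{thm}

\begin{proof}
Put $u=|N|^2$. By \eqref{static-bochner}, the hypothesis means that $Z\leq\frac{2\lambda}{3}I$. Since $Q\geq0$ and $\tr Q=\frac34u$, we get $\tr(ZQ)\leq\frac12\lambda u$. Using \eqref{XYZ},
\begin{align*}
\tr(Z^2)&=\tr(ZQ)-\tfrac14\tr(ZX)\leq\tfrac12\lambda u-\tfrac14\tr(QX)+\tfrac1{16}\tr(X^2),\\
\tr(XY)&=\tr(QX)+\tfrac14\tr(X^2).
\end{align*}
As $\tr(QX)\geq0$ and $\tr X=u$, formula \eqref{static-bochner} gives
$$\Delta u\geq\tfrac34\tr(X^2)\geq\tfrac{3}{4n}\,u^2 .$$
We conclude by the argument of Cheng and Yau \cite{CY}. The function $F=(1+u)^{-1/2}$ takes values in $(0,1]$ and satisfies
$$\frac{3}{4n}\,\frac{u^2}{(1+u)^2}\leq F^4\Delta u=6|dF|^2-2F\Delta F .$$
Apply the Omori--Yau principle to $-F$. Along the resulting sequence, $u$ tends to $\sup u\in[0,\infty]$, while the upper limit of the right-hand side is at most zero. Hence $u=0$.
\end{proof}

\begin{rem}
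Non-negative Ricci curvature forces $\lambda\geq0$, because $\tr(\lambda I-2Z)=n\lambda-|N|^2$. Theorem~\ref{alldim} thus applies to every complete static metric with $\Ric\geq0$.
\end{rem}

\section{Explicit examples}\label{sec4}

\subsection{Twistor spaces of hyperbolic manifolds}

These examples are due to Davidov and Mu\v{s}karov \cite{DM} for $k=2$ and to Reznikov \cite{Rez} in general. Their first Chern class was computed in \cite{FP}, and Pook \cite{Pook} showed that they are static. We recompute their invariants in order to compare them with the results above.

Take a compact oriented hyperbolic manifold of dimension $2k$, with $k\geq2$. On its oriented orthonormal frame bundle $P$, the structure equations in complex notation are
\begin{align*}
d\varphi^a&=-\eta^a_b\wedge\varphi^b-\psi^{ab}\wedge\bar\varphi^b,\\
d\psi^{ab}&=-\eta^a_c\wedge\psi^{cb}-\eta^b_c\wedge\psi^{ac}-\varphi^a\wedge\varphi^b,\\
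d\eta^a_b&=-\eta^a_c\wedge\eta^c_b-\psi^{ac}\wedge\bar\psi^{cb}-\varphi^a\wedge\bar\varphi^b,
\end{align*}
where $1\leq a,b,c\leq k$, the form $\eta$ is $\mathfrak u(k)$-valued, and $\psi^{ab}=-\psi^{ba}$. On $M_k=P/U(k)$, we declare $\theta^a=\varphi^a$ and $\theta^{ab}=\sqrt2\,\bar\psi^{ab}$ (for $a<b$) to be a unitary coframe. Then $\eta$ induces the Chern connection, with torsion
$$\Theta^a=-\tfrac1{\sqrt2}\,\bt^{ab}\wedge\bt^b,\qquad \Theta^{ab}=-\sqrt2\,\bt^a\wedge\bt^b .$$
This torsion satisfies \eqref{cyclic}, so $d\omega=0$. The trace of the connection form is $(2-k)\eta^a_a$, and $d\eta^a_a=\sqrt{-1}\,\omega$. Hence $\gamma=(k-2)\,\omega$. The element $e^{2\pi\sqrt{-1}/3}I$ of the isotropy group $U(k)$ multiplies all of $\theta^a$ and $\theta^{ab}$ by the same primitive cube root of unity, so $\Ric$ is $J$-invariant. Thus $M_k$ is static with $\lambda=k-2$.

The matrices $X,Y,Z$ and the Ricci tensor are scalar on the horizontal and on the vertical space, with the following eigenvalues:
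$$\begin{array}{l|c|cccc}
&\dim_{\mathbb C}&X&Y&Z&\Ric\\\hline
\text{horizontal}&k&k-1&\frac52(k-1)&2(k-1)&2-3k\\[2pt]
\text{vertical}&\frac12k(k-1)&4&1&-1&k
\end{array}$$
We find $|N|^2=3k(k-1)$ and $\tr(XY-Z^2)=-\frac32k(k-1)(k-2)$. Therefore $2\lambda|N|^2+4\tr(XY-Z^2)=0$, in agreement with \eqref{static-bochner} and $W=0$.

For $k=2$ we get $B=\frac1{\sqrt2}\diag(1,1,-2)$, which is Hermitian. So the non-integrable alternative in Theorem~\ref{main} does occur, and Theorem~\ref{positive} fails for $\lambda=0$. For $k=3$ we get a compact non-K\"ahler static manifold of dimension $12$ with $\lambda=1$. Its horizontal Ricci curvature is $-7$, below the bound in Theorem~\ref{alldim}.

\subsection{The hypotheses on the Ricci tensor and on the dimension}

\begin{enumerate}
\item Left-invariant almost K\"ahler structures on the Kodaira--Thurston manifold have $\gamma=0$ (see \cite{Vez,Pook}). The product of such a structure with a round $\mathbb{CP}^1$ is non-integrable, has dimension $6$, and its Chern--Ricci form is a non-zero, non-negative $(1,1)$-form. So the $J$-invariance of $\Ric$ cannot be removed from Theorem~\ref{main}.

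\item The product $M_2\times\mathbb{CP}^1$ is non-integrable and has $J$-invariant Ricci tensor. Its Chern--Ricci form is again a non-zero, non-negative $(1,1)$-form. So Theorem~\ref{main} fails in dimension $8$.

\item The inequality of Lemma~\ref{quartic} also fails in dimension $8$. Let $n=4$ and take $N_{ab4}=-N_{a4b}=\delta_{ab}$ for $1\leq a,b\leq3$, with all other components zero. Then \eqref{cyclic} holds, $X=\diag(2,2,2,0)$, $Y=\diag(1,1,1,3)$ and $Z=\diag(0,0,0,3)$. Hence $\tr(XY-Z^2)=-3$.
\end{enumerate}

By Theorem~\ref{positive}, the four-dimensional results and the example $M_3$, the lowest dimension of a compact non-K\"ahler static manifold with $\lambda>0$ is $8$, $10$ or $12$. The last example shows that the sign of the terms in \eqref{static-bochner} alone does not decide between these values.

\end{document}
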